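\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\RCAz}{\mathsf{RCA}_0}
\newcommand{\DNRz}{\mathsf{DNR}_0}
\newcommand{\WWKLz}{\mathsf{WWKL}_0}
\newcommand{\WKLz}{\mathsf{WKL}_0}
\newcommand{\ACAz}{\mathsf{ACA}_0}
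\newcommand{\ATRz}{\mathsf{ATR}_0}
\newcommand{\PCAz}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\Greg}{G_\delta\text{-}\mathsf{REG}}
\newcommand{\POS}{\mathsf{POS}}
\newcommand{\TwoPOS}{2\text{-}\mathsf{POS}}
\newcommand{\Areg}{\Sigma^1_1\text{-}\mathsf{REG}}
\newcommand{\Apos}{\Sigma^1_1\text{-}\mathsf{POS}}
\newcommand{\Ameas}{\Sigma^1_1\text{-}\mathsf{MEAS}}

\begin{document}

\title{Regularity of Lebesgue measure and transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the strength of the regularity of Lebesgue measure for
  analytic sets over a weak base theory. The system $\ATRz$ is equivalent to
  the conjunction of weak weak K\"onig's lemma, regularity for $G_\delta$
  sets, and the assertion that every analytic set contains or is disjoint
  from a closed set of positive measure. No two of these three principles
  imply even $\ACAz$. The main step is a version of Raisonnier's
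  nonmeasurable filter in which a missing Turing jump takes the place of an
  uncountable set of reals. We also prove that the first order part of
  $\WWKLz+\Greg$ is exactly Peano arithmetic, and that $\DNRz+\Greg$ does not
  imply $\WWKLz$. The last result answers a question of Cholak, Greenberg and
  Miller.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Regularity}

A set of reals is Lebesgue measurable exactly when it is \emph{regular}, that
is, when it lies between an $F_\sigma$ set and a $G_\delta$ set of the same
measure. Logicians have long asked what it takes to prove that definable sets
are regular. Lusin \cite{Lusin} showed in 1917 that analytic sets are.
Solovay \cite{Solovay} used an inaccessible cardinal to obtain a model in
which all projective sets are regular, and Shelah \cite{Shelah} proved that
the inaccessible is necessary. In Raisonnier's proof of Shelah's theorem
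\cite{Raisonnier}, an uncountable set of reals is covered by thin trees, and
the levels at which these trees split generate a nonmeasurable filter.

For sets of low complexity, the question belongs to computability theory. An
oracle is \emph{uniformly almost everywhere (a.e.)\ dominating} if it computes
a function that, for almost every $Z$, dominates all $Z$-computable functions.
Dobrinen and Simpson \cite{DS} proved that these are the oracles relative to
which every $\Pi^0_2$ class has a $\Sigma^0_2$ subclass of the same measure.
The halting problem is such an oracle, and they conjectured that regularity
for $G_\delta$ sets is equivalent to arithmetical comprehension.

Cholak, Greenberg and Miller \cite{CGM} refuted the conjecture, and built
uniformly a.e.\ dominating functions of very little computational power.
Kjos-Hanssen, Miller and Solomon \cite{KMS} then characterized the dominating
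oracles in terms of relative randomness. Simpson \cite{SimpsonMTR} treated the
whole Borel hierarchy. He produced $\w$-models of weak weak K\"onig's lemma in
which even weak K\"onig's lemma fails, although every set that is effectively
Borel in a member of the model has an $F_\sigma$ subset of the same measure
coded in the model.

We show that this weakness ends with the Borel sets. Raisonnier's argument can
be carried out on the scale of a single Turing jump, with a.e.\ domination
supplying the thin trees. It produces an analytic set of inner measure zero
and outer measure one in every model of weak weak K\"onig's lemma and
$G_\delta$ regularity that is not closed under the jump.

\subsection{Regularity and Reverse Mathematics}

Our reference for reverse mathematics is \cite{SOSOA}. The relevant systems,
in increasing order of strength, are
\[
  \RCAz,\quad \DNRz,\quad \WWKLz,\quad \WKLz,\quad \ACAz,\quad \ATRz,\quad
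  \PCAz.
\]
The system $\DNRz$ provides a diagonally nonrecursive function relative to
each set, and $\WWKLz$ asserts that closed sets of positive measure are
nonempty \cite{YuSimpson}. Three principles concerning $G_\delta$ subsets of
Cantor space have been studied \cite{DS,KMS,ADR}.

\begin{description}
\item[$\Greg$] Each $G_\delta$ set contains an $F_\sigma$ set of the same
  measure.
\item[$\POS$] Each $G_\delta$ set of positive measure contains a closed set of
  positive measure.
\item[$\TwoPOS$] Each $G_\delta$ set of positive measure is nonempty.
\end{description}

All three are provable in $\ACAz$. Over $\WWKLz$, each implies the next, and
the first two are equivalent \cite{KMS}. Avigad, Dean and Rute \cite{ADR}
proved that $\TwoPOS$ is equivalent over $\RCAz$ to the dominated convergence
theorem, in the form in which the limit function is given. By \cite{CGM},
$\WWKLz+\Greg$ does not imply $\WKLz$, and $\WKLz+\Greg$ does not imply
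$\ACAz$.

Here are three forms of Lusin's theorem. Over $\RCAz$, each implies the next.

\begin{description}
\item[$\Areg$] Each analytic set lies between an $F_\sigma$ set and a
  $G_\delta$ set of the same measure.
\item[$\Apos$] Each analytic set is null or contains a closed set of positive
  measure.
\item[$\Ameas$] Each analytic set contains, or is disjoint from, a closed set
  of positive measure.
\end{description}

The last of these says only that no analytic set has inner measure zero and
outer measure one. None of them asks for a measure to exist as a real number.
That demand gives $\ACAz$ already for open sets \cite{Yu}; see also
\cite{Westrick}. Our main result is the following.

\begin{thm}\label{thm:main}
  The following are equivalent over $\RCAz$:
  \begin{enumerate}
  \item $\ATRz$;
  \item $\WWKLz+\Greg+\Ameas$;
  \item $\TwoPOS+\Apos$.
  \end{enumerate}
\end{thm}

The closest earlier work on analytic sets is that of Aguilera, Kouptchinsky
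and Yokoyama \cite{AKY}, who take $\ATRz$ as their base theory. They prove
that over $\ATRz$ the equality of inner and outer measure for analytic sets is
equivalent to $\Sigma^1_1$ induction, and that the existence of their measures
is equivalent to $\PCAz$. Theorem~\ref{thm:main} shows that $\ATRz$ is itself
a consequence of measurability, over a base that does not prove weak K\"onig's
lemma. The next statement therefore follows by a short argument. Its part
above $\ATRz$ is essentially due to \cite{AKY}.

\begin{corollary}\label{cor:Lusin}
  Over $\RCAz+\TwoPOS$, and hence over $\WWKLz+\Greg$, the principle $\Areg$
  is equivalent to $\PCAz$.
\end{corollary}

To prove Theorem~\ref{thm:main} we need a good deal of induction, which turns
out to be supplied by $\Greg$. Although the conjecture of Dobrinen and Simpson
is false, it predicts the correct arithmetical consequences once $\WWKLz$ is
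present.

\begin{thm}\label{thm:PA}
  The theories $\WWKLz+\Greg$, $\WKLz+\Greg$ and $\ACAz$ prove the same
  $\Pi^1_1$ sentences. In particular, the first order part of each is Peano
  arithmetic.
\end{thm}

The link between $\POS$ and $\Sigma^0_2$ bounding was noted in \cite{ADR}.
That bounding can be amplified to full arithmetical induction by a domination
principle was observed, in a different setting, by H\"olzl, Raghavan, Stephan
and Zhang \cite{HRSZ}.

Finally, we show that no two of the three principles in
Theorem~\ref{thm:main}(2) imply $\ACAz$. For $\WWKLz+\Greg$ this is known, and
the other two cases are covered by the following.

\begin{thm}\label{thm:sharp}
  \
  \begin{enumerate}
  \item $\WKLz+\Apos$ is $\Pi^1_1$-conservative over $\RCAz$, and has an
    $\w$-model that omits $\emptyset'$.
  \item $\DNRz+\Greg+\Apos$ has an $\w$-model in which $\WWKLz$ fails.
  \end{enumerate}
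\end{thm}

Part (2) answers the question, left open in \cite{CGM}, of whether
$\DNRz+\Greg$ implies $\WWKLz$. Part (1) has a consequence for Hilbert's
program. By \cite{ADR} and Conidis and Slaman \cite{CS}, $\RCAz+\TwoPOS$ is
$\Pi^1_1$-conservative over $\RCAz$ plus $\Sigma^0_2$ bounding. Thus the
dominated convergence theorem and $\Apos$ are each $\Pi^0_2$-conservative over
primitive recursive arithmetic, while together they are equivalent to $\ATRz$.

We do not know whether $\TwoPOS$ can be weakened to $\WWKLz$ in
Corollary~\ref{cor:Lusin}.

\subsection{Notation, conventions and other technicalities}

We write $\N$ for the numbers of the theory in which we are reasoning and $\w$
for the standard numbers. Formulas may contain set parameters. Subsets of $\N$
are identified with elements of $2^\N$, and $X+Y$ is the coordinatewise sum
modulo $2$. A $\Sigma^0_1$ set has \emph{at most $m$ elements} if no $m+1$
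distinct numbers are ever enumerated into it. By $\Sigma^0_1$ induction, such
a set is bounded.

Up to a routine translation, our conventions on measure are those of
\cite{KMS}. An open set $U$ is given by an increasing sequence of clopen sets
$U[s]$, and a closed set $C$ by a decreasing sequence $C[s]$. For rational
$q$, the statements $\mu(U)\le q$ and $\mu(C)\ge q$ mean that the inequality
holds at every stage $s$. For a $G_\delta$ set $Q=\bigcap_i U_i$, the
statement $\mu(Q)\ge q$ means that for all $n$ and all $r<q$ there is an $s$
with $\mu(\bigcap_{i\le n}U_i[s])>r$. The measure of an $F_\sigma$ set is
treated dually, through finite unions of its closed sets. Two sets have the
same measure if they satisfy the same inequalities $\mu\ge q$, and a set has
\emph{positive measure} if it satisfies one with $q>0$.

Inclusion and disjointness always refer to points. A set is \emph{null} if,
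for each rational $\e>0$, it is contained in an open set of measure at most
$\e$. Note that a $G_\delta$ set can be empty while its code has positive
measure, unless $\TwoPOS$ holds. This is why $\Apos$ does not by itself yield
$\POS$. An empty closed set does not have positive measure in $\WWKLz$, which
gives:

\begin{fact}[$\WWKLz$]\label{fact:cover}
  If a closed set $C$ is contained in an open set $U$, then for each $\e>0$
  there is an $s$ such that $\mu(C[s]\smallsetminus U[s])<\e$.
\end{fact}

An \emph{analytic set} $A$ is given by a tree $T$ of pairs $(\s,\tau)$, where
$\s\in2^{<\N}$ and $\tau\in\N^{<\N}$ have equal length. We have $Y\in A$ iff
$(Y,f)$ is a path through $T$ for some $f$. In $\RCAz$, every formula
$(\exists X)\,\theta(X,Y)$ with $\theta$ a $\Pi^0_2$ formula defines an
analytic set: let $f$ code $X$ together with a Skolem function for $\theta$.
In $\ACAz$ we may allow $\theta$ to be arithmetical
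\cite[Lemma~V.1.4]{SOSOA}.

Given such a tree $T$ and $g\in\N^{<\N}$, let
\[
  K_g=\bigcup\{\,[\s] : |\s|=|g|\text{ and }(\s,\tau)\in T\text{ for some }
  \tau\le g\,\},
\]
where $\tau\le g$ is meant pointwise. This is a clopen set, and it decreases
as $g$ is extended. K\"onig's lemma for bounded trees gives:

\begin{fact}[$\WKLz$]\label{fact:K}
  For each $g\colon\N\to\N$, the closed set $\bigcap_n K_{g\uh n}$ is contained
  in $A$. It contains every $Y$ for which there is a path $(Y,f)$ through $T$
  with $f\le g$.
\end{fact}

\section{A proof of Theorem~\ref{thm:PA} via tracing}\label{sec:trace}

Throughout this section we work in $\WWKLz+\POS$. Almost everywhere
dominating oracles are known to trace the functions that are partial
computable in $\emptyset'$ \cite{SimpsonSH}. We need a form of this fact whose
proof uses no induction beyond that of $\RCAz$. The coding by independent
events is borrowed from \cite{KMS}.

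\begin{lemma}\label{lem:max}
  For every sequence of sets $\seq{A_e}$ there are a sequence of sets
  $\seq{T_e}$ and a number $c$ such that, for all $e$:
  \begin{enumerate}
  \item $T_e$ has at most $c2^e$ elements;
  \item if $A_e$ has a greatest element, then that element belongs to $T_e$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose pairwise disjoint finite sets $J_{e,x}$ with $|J_{e,x}|=e+2$, and let
  $E_{e,x}=\{Y : J_{e,x}\subseteq Y\}$. These events are independent, and
  $\mu(E_{e,x})=2^{-e-2}$. For $i=\seq{e,x}$, define an open set $U_i$ by
  \[
    U_i[s]=
    \begin{cases}
      2^\N\smallsetminus E_{e,x}
        &\text{if $x\in A_e$ and $A_e\cap(x,s]=\emptyset$,}\\
      2^\N &\text{otherwise.}
    \end{cases}
  \]
  For each $e$ and $s$, at most one $x\le s$ falls under the first case. So for
  each $n$ and all large $s$,
  \[
    \mu\Big(\bigcap_{i\le n}U_i[s]\Big)\ge1-\sum_e2^{-e-2}=1/2.
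  \]
  By $\POS$, there are a closed set $C\subseteq\bigcap_iU_i$ and a rational
  $\e>0$ with $\mu(C)\ge2\e$. Using Fact~\ref{fact:cover}, let $f(i)$ be the
  least $s$ such that $\mu(C[s]\smallsetminus U_i[s])<\e2^{-i-1}$. Then
  $\mu(\bigcap_{i\le n}U_i[f(i)])\ge\e$ for every $n$.

  Let $T_e$ be the set of $x$ such that $U_i[f(i)]\ne2^\N$, where
  $i=\seq{e,x}$. Condition (2) is clear. If $T_e$ has $m$ distinct elements,
  then independence gives
  \[
    \e\le(1-2^{-e-2})^m\le(1+m2^{-e-2})^{-1}.
  \]
  So (1) holds for any $c\ge4/\e$.
\end{proof}

It follows that the arithmetical hierarchy collapses, provided that we allow
new parameters.

\begin{lemma}\label{lem:collapse}
  For each arithmetical formula $\phi(e)$ there is a set $Z$ such that, for
  all $e$,
  \[
    \phi(e)\iff(\exists x)(\forall y)\;\seq{e,x,y}\in Z.
  \]
\end{lemma}

\begin{proof}
  The formulas that can be so represented include the bounded ones and are
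  closed under existential number quantification. By induction in the
  metatheory, it suffices to show that they are closed under negation.

  Suppose that $Z$ represents $\phi$. Let $\ell_e(s)$ be the greatest
  $\ell\le s$ such that $(\forall x<\ell)(\exists y<s)\;\seq{e,x,y}\notin Z$,
  and let $A_e=\{s:\ell_e(s+1)>\ell_e(s)\}$. By $\Sigma^0_1$ bounding,
  $\neg\phi(e)$ holds iff $A_e$ is unbounded. Take $\seq{T_e}$ from
  Lemma~\ref{lem:max}. Each $T_e$ is bounded, and it contains $\max A_e$
  whenever this maximum exists. Hence $A_e$ is unbounded iff
  \[
    (\exists x\in A_e)(\forall y\ge x)\;y\notin T_e,
  \]
  which has the required form.
\end{proof}

\begin{proposition}\label{prop:induction}
  $\WWKLz+\POS$ proves induction for all arithmetical formulas.
\end{proposition}

\begin{proof}
  This theory proves $\TwoPOS$, which implies $\Sigma^0_2$ bounding
  \cite{ADR}. Let $\phi$ be arithmetical. By Lemma~\ref{lem:collapse}, there
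  are $\Pi^0_1$ formulas $\alpha$ and $\beta$ such that $\phi(e)$ is equivalent
  to $(\exists x)\,\alpha(e,x)$ and $\neg\phi(e)$ is equivalent to
  $(\exists x)\,\beta(e,x)$. Given $a$, bounding provides a $b$ such that
  $(\forall e\le a)(\exists x<b)\,[\alpha(e,x)\vee\beta(e,x)]$. For $e\le a$,
  the formula $\phi(e)$ is then equivalent to $(\exists x<b)\,\alpha(e,x)$, and
  hence to a $\Pi^0_1$ formula. Induction for $\Pi^0_1$ formulas is available
  in $\RCAz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PA}]
  The first two theories are contained in $\ACAz$. Conversely, let
  $(M,\mathcal S)$ be a model of $\WWKLz+\Greg$, and let $\mathcal S'$ consist
  of the subsets of $M$ that are arithmetically definable with parameters from
  $(M,\mathcal S)$. By Proposition~\ref{prop:induction}, $(M,\mathcal S')$ is a
  model of $\ACAz$. Every $\Pi^1_1$ sentence that holds in $(M,\mathcal S')$
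  holds in $(M,\mathcal S)$. The first order part of $\ACAz$ is Peano
  arithmetic \cite[Section~IX.1]{SOSOA}.
\end{proof}

The following consequence is what we will use in the next section. The
function $h$ need not exist as a set.

\begin{lemma}\label{lem:trace}
  If $h\colon\N\to\N$ is total and arithmetically definable, then there is a
  uniformly $\Sigma^0_1$ sequence $\seq{V_k}$ such that, for all $k$,
  $h(k)\in V_k$ and $V_k$ has at most $4^k$ elements.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:collapse}, there is a set $Z$ such that $h(k)=y$ iff
  $(\exists u)(\forall v)\;\seq{k,y,u,v}\in Z$. Let $g(k,s)$ be the least pair
  $\seq{y,u}<s$ such that $(\forall v<s)\;\seq{k,y,u,v}\in Z$, or $s$ if there
  is none. By Proposition~\ref{prop:induction}, $g(k,s)$ is eventually constant
  in $s$, and the first coordinate of its final value is $h(k)$. Apply
  Lemma~\ref{lem:max} to the sets
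  \[
    A_k=\{0\}\cup\{s+1:g(k,s+1)\ne g(k,s)\}.
  \]
  For $k\ge c$, let $V_k$ consist of the first coordinates of the pairs
  $g(k,s)$ with $s\in T_k$. This set contains $h(k)$ and has at most
  $c2^k\le4^k$ elements. For $k<c$, let $V_k=\{h(k)\}$. The finite sequence
  $h\uh c$ exists by arithmetical induction.
\end{proof}

\section{Reverse mathematics I: from measurability to the jump}
\label{sec:jump}

In this section we prove that $\WWKLz+\POS+\Ameas$ implies $\ACAz$. Call a
subset of $2^\N$ \emph{thick} if it meets every closed set of positive
measure. We use $\Ameas$ only through the next lemma.

\begin{lemma}[$\RCAz+\Ameas$]\label{lem:shift}
  If $A$ is a thick analytic set and $D\in2^\N$, then there is a $Y\in A$ such
  that $Y+D\in A$.
\end{lemma}

\begin{proof}
  Since $A$ is thick, $\Ameas$ gives a closed set $C\subseteq A$ of positive
  measure. Its translate $C+D$ is also closed and of positive measure, so it
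  contains some $Y\in A$. Then $Y+D\in C\subseteq A$.
\end{proof}

\subsection{Compactness}

The first application is to weak K\"onig's lemma.

\begin{proposition}\label{prop:WKL}
  $\WWKLz+\Ameas$ implies $\WKLz$.
\end{proposition}

\begin{proof}
  By \cite[Lemma~IV.4.4]{SOSOA}, it suffices to separate the ranges of any two
  injections $f_0,f_1\colon\N\to\N$ whose ranges are disjoint. Let
  $g(2m+i)=f_i(m)$ for $i<2$, and consider the analytic set
  $A=\{X\circ g:X\in2^\N\}$. As $g$ is injective, the map $X\mapsto X\circ g$
  preserves measure. So the preimage of a closed set of positive measure is a
  closed set of positive measure, and is nonempty by $\WWKLz$. Hence $A$ is
  thick.

  Apply Lemma~\ref{lem:shift} with $D$ the set of odd numbers. We obtain $X$
  and $X'$ such that $(X+X')\circ g=D$. Then $X+X'$ includes the range of $f_1$
  and is disjoint from the range of $f_0$.
\end{proof}

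\subsection{Filling closed sets}

Talagrand \cite{Talagrand} proved that rapid filters are not measurable, by
showing that a closed set of positive measure contains a superset of every
sufficiently sparse set. In the absence of $\ACAz$ we cannot expect to have a
function that says how sparse is sparse enough. What we can get, by
compactness, is a sequence of small sets of coordinates to be avoided. We will
be able to test membership in these sets, though not to compute bounds on
them.

\begin{lemma}[$\WKLz$]\label{lem:fill}
  Let $C$ be a closed set of positive measure. There is a sequence $\seq{X_k}$
  of bounded sets with the following property. If $\seq{F_k}$ is uniformly
  $\Sigma^0_1$, and each $F_k$ has at most $4^k$ elements and is disjoint from
  $X_k$, then some $Y\in C$ includes $\bigcup_kF_k$.
\end{lemma}

\begin{proof}
  Fix a rational $\delta>0$ with $\mu(C)\ge\delta$. Let $C_n$ be the set of
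  strings $\s$ of length $n$ such that $[\s]$ meets $C[n]$. These strings form
  a tree whose paths are the members of $C$, and $|C_n|\ge\delta2^n$. Put
  \[
    b_k=\sum_{j\le k}4^j,\qquad \eta_k=\delta2^{-b_k-k-2},\qquad
    w_k=b_k/\eta_k^2.
  \]
  Say that a sequence $\seq{X_k}_{k<n}$ of subsets of $[0,n)$ is
  \emph{$n$-good} if:
  \begin{enumerate}
  \item $|X_k|\le w_k$ for all $k<n$; and
  \item whenever $F_k\subseteq[0,n)\smallsetminus X_k$ and $|F_k|\le4^k$ for all
    $k<n$, some $\s\in C_n$ takes the value $1$ throughout $\bigcup_{k<n}F_k$.
  \end{enumerate}

  We first show that $n$-good sequences exist. For $G\subseteq[0,n)$, consider
  the Fourier coefficient
  \[
    a(G)=2^{-n}\sum_{\s\in C_n}\prod_{i\in G}(2\s(i)-1).
  \]
  Then $a(\emptyset)\ge\delta$, and Parseval's identity gives
  $\sum_Ga(G)^2=2^{-n}|C_n|\le1$. Let $X_k$ be the union of all sets $G$ such
  that $|G|\le b_k$ and $|a(G)|>\eta_k$. There are at most $\eta_k^{-2}$ such
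  sets, so (1) holds.

  Let $\seq{F_k}_{k<n}$ be as in (2), and let $F$ be their union. Given a
  nonempty $G\subseteq F$, take the least $k$ with
  $G\subseteq F_0\cup\dots\cup F_k$. Then $|G|\le b_k$. Also $G$ meets $F_k$, so
  $G\not\subseteq X_k$. Therefore $|a(G)|\le\eta_k$. At most $2^{b_k}$ sets $G$
  give rise to any one $k$. Expanding the product
  $\prod_{i\in F}(1+(2\s(i)-1))$, we find that
  \[
    2^{|F|-n}\,\big|\{\s\in C_n:\s\text{ is $1$ throughout }F\}\big|
    =\sum_{G\subseteq F}a(G)\ge\delta-\sum_k2^{b_k}\eta_k=\delta/2.
  \]
  This proves (2).

  If $\seq{X_k}_{k<n}$ is $n$-good and $m<n$, then $\seq{X_k\cap[0,m)}_{k<m}$
  is $m$-good. Thus the good sequences form an infinite bounded tree. By
  $\WKLz$, there is a sequence $\seq{X_k}_{k\in\N}$ all of whose restrictions
  are good. Each $X_k$ has at most $w_k$ elements, and so is bounded.

  Finally, let $\seq{F_k}$ be as in the statement of the lemma. Consider the
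  strings $\s\in C_n$ that take the value $1$ at every $i<n$ enumerated by
  stage $n$ into some $F_k$ with $k<n$. As $n$ varies they form a tree, which
  is infinite by (2). Any path $Y$ through it is as required.
\end{proof}

\subsection{The analytic set}

Suppose that the range $R$ of some function does not exist as a set. Two
enumerable trees that both have $R$ as a path must split at a common level,
since otherwise their intersection would compute $R$. So if we collect the
sets that include all the splitting levels of some such tree, then no set is
collected together with its complement. This is our version of Raisonnier's
filter. We will show that it is thick, by tracing long initial segments of $R$
and refusing any element of the trace that would create a split at a forbidden
level.

For the rest of this section, work in $\WKLz+\POS$. By
Proposition~\ref{prop:induction}, we may use arithmetical induction. Fix
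$g\colon\N\to\N$. Let $R$ be its range, regarded as a $\Sigma^0_1$ predicate,
and let $R_s=\{g(t):t<s\}$. For each $n$, the string $R\uh n$ exists and is
equal to $R_s\uh n$ for all large $s$.

For a sequence $\bar\tau=\seq{\tau_s}_{s\in\N}$ of binary strings, let
$T(\bar\tau)$ be the $\Sigma^0_1$ tree consisting of their initial segments. A
number $m$ is a \emph{splitting level} of this tree if there is a string
$\rho$ of length $m$ such that $\rho\cat0$ and $\rho\cat1$ both belong to it.
Let $A$ be the set of $Y$ for which there is a $\bar\tau$ such that:
\begin{enumerate}
\item[(a)] every splitting level of $T(\bar\tau)$ belongs to $Y$; and
\item[(b)] $(\forall n)(\exists s>n)\;R_s\uh n\in T(\bar\tau)$.
\end{enumerate}
Both conditions are $\Pi^0_2$, so $A$ is analytic. Condition (b) is equivalent
to saying that $R\uh m\in T(\bar\tau)$ for all $m$. Indeed, for fixed $m$ and
large $n$, every string $R_s\uh n$ with $s>n$ extends $R\uh m$, and the
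converse is immediate.

\begin{claim}\label{cl:compute}
  If some $Y$ and its complement both belong to $A$, then $R$ exists as a set.
\end{claim}

\begin{proof}
  Let $\bar\tau$ and $\bar\tau'$ be witnesses for $Y$ and for its complement.
  Both trees contain $R\uh n$. If they had another common string of length $n$,
  then the first place at which it differs from $R\uh n$ would be a splitting
  level of both trees. This number would lie both in $Y$ and outside $Y$. So
  $R\uh n$ is the only string of length $n$ in the $\Sigma^0_1$ set
  $T(\bar\tau)\cap T(\bar\tau')$, and $R$ exists by $\Delta^0_1$ comprehension.
\end{proof}

\subsection{Construction}

Let $C$ be a closed set of positive measure. We look for a member of
$A\cap C$. Take $\seq{X_k}$ from Lemma~\ref{lem:fill}. Let $n_k$ be the least
number $\ge k$ that exceeds every element of $X_0\cup\dots\cup X_{k+1}$, and
let $h(k)=R\uh n_k$. The function $h$ is arithmetically definable, and it is
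total by arithmetical induction. Note that $h(k)\subseteq h(k+1)$. Take a
trace $\seq{V_k}$ for $h$ from Lemma~\ref{lem:trace}.

We define $\bar\tau$ and enumerate sets $F_k$ by primitive recursion. Let
$\tau_0=h(0)$. At stage $s$, the \emph{current tree} consists of the initial
segments of $\tau_0,\dots,\tau_s$. Each stage is devoted to a pair $(k,\s)$,
where $\s$ is a binary string, and each pair has infinitely many stages
devoted to it.

Suppose that stage $s$ is devoted to $(k,\s)$. Let $\rho$ be the longest
initial segment of $\s$ in the current tree. We \emph{accept} $\s$ if:
\begin{enumerate}
\item $\s$ has been enumerated into $V_k$ by stage $s$;
\item $\rho\ne\s$; and
\item $|\rho|\notin X_k$.
\end{enumerate}
In this case we set $\tau_{s+1}=\s$ and enumerate $|\rho|$ into $F_k$.
Otherwise we set $\tau_{s+1}=\tau_s$.

\subsection{Verification}

\begin{claim}\label{cl:split}
  Each $F_k$ has at most $4^k$ elements and is disjoint from $X_k$. Every
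  splitting level of $T(\bar\tau)$ belongs to some $F_k$.
\end{claim}

\begin{proof}
  By (2), no string is accepted twice. So each enumeration into $F_k$ uses a
  different element of $V_k$. Disjointness is ensured by (3).

  Suppose that $\rho\cat0$ and $\rho\cat1$ are both in $T(\bar\tau)$. They
  cannot enter the tree at the same time. When the second of them enters, it
  does so as an initial segment of an accepted string $\s$, and $\rho$ is
  already in the current tree. Thus $\rho$ is the longest initial segment of
  $\s$ in the current tree, and $|\rho|$ is enumerated into some $F_k$.
\end{proof}

\begin{claim}\label{cl:path}
  $h(k)\in T(\bar\tau)$ for every $k$.
\end{claim}

\begin{proof}
  We use induction on $k$. The case $k=0$ holds by the choice of $\tau_0$.
  Assume the claim for $k$. Consider a stage devoted to $(k+1,h(k+1))$ by which
  $h(k)$ has entered the current tree and $h(k+1)$ has been enumerated into
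  $V_{k+1}$. At this stage $\rho\supseteq h(k)$. Hence $|\rho|\ge n_k$, and so
  $|\rho|\notin X_{k+1}$. Either $h(k+1)$ is already in the current tree, or it
  is accepted.
\end{proof}

\begin{claim}\label{cl:thick}
  $A$ is thick.
\end{claim}

\begin{proof}
  By Claim~\ref{cl:split} and Lemma~\ref{lem:fill}, some $Y\in C$ contains
  every splitting level of $T(\bar\tau)$. Since $n_k\ge k$,
  Claim~\ref{cl:path} gives condition (b). So $Y\in A\cap C$, and $C$ was
  arbitrary.
\end{proof}

\begin{thm}\label{thm:ACA}
  $\WWKLz+\POS+\Ameas$ implies $\ACAz$.
\end{thm}

\begin{proof}
  By Proposition~\ref{prop:WKL} we have $\WKLz$, so the preceding analysis
  applies to any $g\colon\N\to\N$. By Claim~\ref{cl:thick} and
  Lemma~\ref{lem:shift}, applied with $D=\N$, some set and its complement both
  belong to $A$. By Claim~\ref{cl:compute}, the range of $g$ exists. This
  gives $\ACAz$ \cite[Lemma~III.1.3]{SOSOA}.
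\end{proof}

\section{Reverse mathematics II: transfinite recursion}\label{sec:ATR}

\subsection{The reversal}

To pass from $\ACAz$ to $\ATRz$, we attach a null set to each stage that a
transfinite recursion succeeds in reaching. The union of these sets is
analytic. Sierpi\'nski's classical argument, which applies Fubini's theorem to
a well-ordering, shows that the union contains no closed set of positive
measure. So it is disjoint from such a set. From this we get a single function
that dominates witnesses for all of the stages, and the recursion becomes
arithmetical in that function.

\begin{thm}\label{thm:ATR}
  $\ACAz+\Ameas$ implies $\ATRz$.
\end{thm}

We work in $\ACAz+\Ameas$. Fix an arithmetical formula $\theta(n,Z)$ and a
well-ordering $\prec$ whose field is a subset of $\N$. We may assume that it
has a last element. For a set $H$ of pairs, let
$H^b=\{\seq{m,c}\in H:c\prec b\}$. Say that $H$ is a \emph{hierarchy below
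$a$} if
\[
  H=\{\seq{n,b}:b\prec a\text{ and }\theta(n,H^b)\}.
\]
By arithmetical transfinite induction, there is at most one hierarchy below
$a$. If there is one, we call it $H_a$ and write $a\in I$. We do not yet know
that $I$ is a set. If $b\prec a$ and $a\in I$, then $b\in I$ and
$H_b=(H_a)^b$. Our goal is to show that $I$ is the whole field of $\prec$.

Being a hierarchy below $a$ is an arithmetical property of $a$ and $H$. By
Skolemizing it, as in the proof of the normal form theorem
\cite[Lemma~V.1.4]{SOSOA}, we get a sequence of trees $\seq{T_a}$ such that
$H$ is a hierarchy below $a$ iff $(H,f)$ is a path through $T_a$ for some $f$.
For $a\in I$, let $f_a$ be the witness that codes the least Skolem functions.
It is arithmetically definable from $a$ and $H_a$, uniformly. Hence the whole
sequence $\seq{f_b}_{b\preceq a}$ exists, and it too is uniformly arithmetical
in $a$ and $H_a$.

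For $f\colon\N\to\N$, let
\[
  G(f)=\{Y:[k+f(k),\,2k+f(k)]\subseteq Y\text{ for infinitely many }k\}.
\]
This set is invariant under finite changes. The $k$th event in its definition
has measure $2^{-k-1}$. For $a\in I$, the set $\bigcup_{b\preceq a}G(f_b)$ is
null: it is covered by the $k$th events for $f_b$, where $b\preceq a$ and
$k\ge b+m$, and these have total measure at most $2^{1-m}$.

Let $U=\bigcup_{a\in I}G(f_a)$. For $Y\in U$, let $r(Y)$ be the $\prec$-least
$b\in I$ with $Y\in G(f_b)$. It exists because, given one $a\in I$ with
$Y\in G(f_a)$, we can form the set of all such $b\preceq a$. Let
\[
  B=\{Y\oplus Z:Y,Z\in U\text{ and }r(Z)\preceq r(Y)\}.
\]
The set $U$ is analytic. So is $B$, because $Y\oplus Z\in B$ iff there are an
$a$ and a hierarchy below $a$ such that $Y\in G(f_a)$, $Y\notin G(f_b)$ for
all $b\prec a$, and $Z\in G(f_b)$ for some $b\preceq a$. Both sets are
invariant under finite changes. Each section $B_Y=\{Z:Y\oplus Z\in B\}$ is
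null.

\begin{claim}\label{cl:Bnull}
  For every rational $\e>0$, the set $B$ is disjoint from a closed set of
  measure at least $1-\e$.
\end{claim}

\begin{proof}
  Suppose that $B$ contains a closed set $D$ with $\mu(D)\ge\delta>0$. The
  clopen sets $\{Y:\mu(D[s]_Y)\ge\delta/2\}$ decrease with $s$, and each has
  measure at least $\delta/2$. Choose $Y$ in their intersection. Then $D_Y$ is
  a closed set of positive measure contained in the null set $B_Y$,
  contradicting Fact~\ref{fact:cover}.

  By $\Ameas$, it follows that $B$ is disjoint from a closed set $D$ of
  positive measure. Take $s$ so large that $\mu(D)\ge(1-\e)\mu(D[s])$, and
  write $D[s]$ as a finite disjoint union of cylinders. In one of them, say
  $[\s]$, the relative measure of $D$ is at least $1-\e$. Let $D'$ be the set
  of sequences that lie in $D$ once their first $|\s|$ bits are replaced by
  $\s$. Then $D'$ is closed and $\mu(D')\ge1-\e$. It is disjoint from $B$
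  because $B$ is invariant under finite changes.
\end{proof}

\begin{claim}\label{cl:Unull}
  $U$ is disjoint from a closed set of positive measure.
\end{claim}

\begin{proof}
  Otherwise, by $\Ameas$, there is a closed $C\subseteq U$ with
  $\mu(C)\ge\gamma>0$. Take $D'$ from Claim~\ref{cl:Bnull}, for
  $\e=\gamma^2/3$. The closed set
  \[
    \{Y\oplus Z:Y,Z\in C,\ Y\oplus Z\in D'\text{ and }Z\oplus Y\in D'\}
  \]
  has measure at least $\gamma^2/3$, so it has a member $Y\oplus Z$. But then
  $Y,Z\in U$, and neither $r(Z)\preceq r(Y)$ nor $r(Y)\preceq r(Z)$ holds.
\end{proof}

\begin{claim}\label{cl:dom}
  There is a function $p$ that dominates $f_a$ for every $a\in I$.
\end{claim}

\begin{proof}
  Let $C$ be the closed set from Claim~\ref{cl:Unull}, and take $\seq{X_k}$
  from Lemma~\ref{lem:fill}. By arithmetical comprehension, there is a function
  $p$ such that $p(k)$ exceeds every element of $X_k$. Let $a\in I$. Put
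  $F_k=[k+f_a(k),\,2k+f_a(k)]$ if $f_a(k)\ge p(k)$, and $F_k=\emptyset$
  otherwise. Then $|F_k|\le k+1\le4^k$ and $F_k\cap X_k=\emptyset$, so some
  $Y\in C$ includes every $F_k$. As $Y\notin G(f_a)$, only finitely many $F_k$
  are nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ATR}]
  Let $T_{a,m}$ be the subtree of $T_a$ consisting of the pairs $(\s,\tau)$
  such that $\tau(k)\le p(k)+m$ for all $k<|\tau|$. This tree is finitely
  branching. By Claim~\ref{cl:dom} and K\"onig's lemma, $a\in I$ iff $T_{a,m}$
  is infinite for some $m$. Similarly, by the uniqueness of hierarchies,
  ``$a\in I$ and $x\in H_a$'' holds iff some $T_{a,m}$ has infinitely many
  nodes $(\s,\tau)$ with $\s(x)=1$. These conditions are arithmetical, so $I$
  and the sequence $\seq{H_a}_{a\in I}$ exist.

  Suppose that some element of the field is outside $I$, and let $a$ be the
  $\prec$-least one. Then $\{\seq{n,b}:b\prec a\text{ and }\theta(n,H_b)\}$ is
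  a hierarchy below $a$, which is a contradiction.
\end{proof}

\subsection{The converse}

The other direction is a formalization of Choquet's capacitability argument.
We include it for completeness and claim no novelty for it; \cite{AKY} gives a
finer analysis of analytic sets over $\ATRz$.

\begin{proposition}[$\ATRz$]\label{prop:Choquet}
  Let $A$ be analytic and let $0<p<q$ be rational. Then $A$ contains a closed
  set of measure at least $p$, or is contained in an open set of measure at
  most $q$. In particular, $\Apos$ holds.
\end{proposition}

\begin{proof}
  We begin with an arithmetical operation on sequences of open sets. Let
  $\seq{V_i}$ be open sets of measure at most $r$, and let $\eta>0$. For each
  $j$, the measure of $V_j\cap\dots\cap V_n$ is nonincreasing in $n$. Let
  $n_j\ge j$ be least such that this measure drops by at most $\eta2^{-j-1}$
  after $n=n_j$. Put $W_j=V_j\cap\dots\cap V_{n_j}$ and $W=\bigcup_jW_j$. Then
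  $W$ is open, and it contains every point that lies in all but finitely many
  $V_i$. If $N\ge n_0,\dots,n_J$, then
  \[
    \mu(W_0\cup\dots\cup W_J)\le\mu(V_N)+\sum_{j\le J}\mu(W_j\smallsetminus V_N)
    \le r+\eta.
  \]
  Hence $\mu(W)\le r+\eta$.

  Now let $T$ be the tree defining $A$, and consider the tree
  $S_p=\{g\in\N^{<\N}:\mu(K_g)\ge p\}$. If $S_p$ has a path, then
  Fact~\ref{fact:K} gives a closed subset of $A$ of measure at least $p$.

  Suppose that it has none. We define open sets $V_{g,m}$ for $g\in\N^{<\N}$
  and $m\in\N$. If $g\notin S_p$, let $V_{g,m}=K_g$. For $g\in S_p$, use
  arithmetical transfinite recursion along the Kleene--Brouwer ordering of
  $S_p$: let $V_{g,m}$ be the result of applying the operation above to
  $\seq{V_{g\cat i,\,m+1}}_{i\in\N}$, with $\eta=2^{-m-1}$. By transfinite
  induction, $\mu(V_{g,m})\le p+2^{-m}$.

  Fix a path $(Y,f)$ through $T$. We claim that $Y\in V_{g,m}$ whenever
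  $f\uh|g|\le g$. This is clear if $g\notin S_p$. For $g\in S_p$ it follows by
  arithmetical transfinite induction, because $Y\in V_{g\cat i,\,m+1}$ for all
  $i\ge f(|g|)$. Taking $g$ to be the empty string and $2^{-m}\le q-p$, we
  obtain the required open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Statement (1) implies (2) and (3), by Proposition~\ref{prop:Choquet} and the
  fact that $\ACAz$ proves $\WWKLz$, $\Greg$ and $\TwoPOS$. By
  Theorems~\ref{thm:ACA} and~\ref{thm:ATR}, $\WWKLz+\POS+\Ameas$ implies (1).
  These three principles follow at once from (2).

  It remains to derive them from (3). Closed sets are $G_\delta$, so $\TwoPOS$
  implies $\WWKLz$, and $\Apos$ implies $\Ameas$. To prove $\POS$, let
  $Q=\bigcap_iU_i$ satisfy $\mu(Q)\ge\delta>0$. If $V$ is open and
  $\mu(V)\le\delta/2$, then the $G_\delta$ set
  $\bigcap_i(U_i\smallsetminus V[i])$ has measure at least $\delta/2$. By
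  $\TwoPOS$ it is nonempty, so $Q\not\subseteq V$. Thus $Q$ is an analytic set
  that is not null, and it contains a closed set of positive measure by
  $\Apos$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lusin}]
  Assume $\TwoPOS+\Areg$. Let $S\subseteq A\subseteq Q$ witness the regularity
  of an analytic set $A$. If $A$ is not null, then $Q$ has positive measure.
  So $S$ has positive measure, as does some finite union of its closed sets.
  This proves $\Apos$, and Theorem~\ref{thm:main} gives $\ATRz$. In
  particular, $F_\sigma$ and $G_\delta$ sets now have measures, with the usual
  properties \cite{Yu}.

  Given a sequence $\seq{T_e}$ of subtrees of $\N^{<\N}$, let $A$ be the union
  of the cylinders $[0^e1]$ for which $T_e$ has a path. Take $S$ and $Q$ for
  this set. Since $\mu(Q\smallsetminus S)=0$, the tree $T_e$ has a path iff
  $\mu(S\cap[0^e1])>0$. This condition is arithmetical, so $\PCAz$ follows
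  \cite[Lemma~VI.1.1]{SOSOA}.

  Conversely, assume $\PCAz$ and let $A$ be analytic. In the notation of
  Proposition~\ref{prop:Choquet}, we can form the set of positive rationals
  $p$ for which $S_p$ has a path. Let $\lambda$ be its supremum, or $0$ if it
  is empty. By $\Sigma^1_1$ choice, we can collect paths through $S_p$ for
  $p<\lambda$, and the results of the transfinite recursions along $S_p$ for
  $p>\lambda$. They yield an $F_\sigma$ subset of $A$ of measure at least
  $\lambda$ and a $G_\delta$ superset of $A$ of measure at most $\lambda$.
\end{proof}

\section{A proof of Theorem~\ref{thm:sharp} via forcing constructions}
\label{sec:forcing}

\subsection{Measurability without domination}

If there are few growth rates, then an analytic set is a countable union of
closed sets, and measurability is easy.

\begin{lemma}[$\WKLz$]\label{lem:hif}
  Suppose that there is a set $B$ such that every function is majorized by a
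  $B$-computable function. Then $\Apos$ holds.
\end{lemma}

\begin{proof}
  Let $A$ be an analytic set that contains no closed set of positive measure,
  and fix $m$. Enumerate an open set $V$ as follows. For each $e$, search for
  an $n$ such that $\Phi_e^B$ converges on $[0,n)$ and the string
  $g=\Phi_e^B\uh n$ satisfies $\mu(K_g)\le2^{-e-m-1}$. For the first such $g$
  found, put $K_g$ into $V$. Then $\mu(V)\le2^{-m}$.

  Let $Y\in A$, with witness $f$, and choose a total $g=\Phi_e^B$ that
  majorizes $f$. By Fact~\ref{fact:K}, the closed set $\bigcap_nK_{g\uh n}$
  contains $Y$ and is contained in $A$. It does not have positive measure, so
  the search for $e$ succeeds, and $Y\in V$. Hence $A$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
  Suppose that a $\Pi^1_1$ sentence fails in a countable model of $\RCAz$, with
  counterexample $B$. Pass to the submodel of sets that are $\Delta^0_1$ in
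  $B$. Harrington's construction \cite[Section~IX.2]{SOSOA} extends this to a
  model of $\WKLz$ with the same first order part, by adjoining an
  $\w$-sequence of generic paths. At each step the conditions are the infinite
  binary trees of the current model.

  As in the hyperimmune-free basis theorem, each new function is majorized by
  an old one. Indeed, a new function has the form $\Phi^{Z\oplus G}$, where $Z$
  is old and $G$ is the generic path. Let $T$ be a condition. Suppose that, for
  some $n$, there are infinitely many $\s\in T$ on which
  $\Phi^{Z\oplus\s}(n)$ does not converge within $|\s|$ steps. These strings
  form a condition that forces $\Phi^{Z\oplus G}$ to be partial. If there is no
  such $n$, then for each $n$ we can search for a level of $T$ at which all of
  these computations converge, and take the largest output. This defines an old
  function that majorizes $\Phi^{Z\oplus G}$ whenever $G$ is a path through
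  $T$.

  So in the final model every function is majorized by a $B$-computable one. By
  Lemma~\ref{lem:hif}, this model satisfies $\WKLz+\Apos$, and the given
  sentence still fails in it. If we start from the $\w$-model of computable
  sets, we obtain an $\w$-model in which every function is majorized by a
  computable one. It omits $\emptyset'$.
\end{proof}

\subsection{Domination without randomness}

Let $K$ denote prefix-free Kolmogorov complexity, and let
\[
  P=\{Y\in2^\w:(\forall n)\;K(Y\uh n)\ge n-1\}.
\]
This is a $\Pi^0_1$ class of positive measure. Call a string \emph{extendible}
if it is an initial segment of a member of $P$. Call an oracle \emph{poor} if
it does not compute a sequence $\seq{\rho_n}$ in which each $\rho_n$ is an
extendible string of length $n$. Such sequences are the simplest case of Liu's
enumerations of closed sets \cite{Liu}. A poor oracle computes no member of
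$P$. The empty oracle is poor, because a computable sequence satisfies
$K(\rho_n)=O(\log n)$.

Below, $\Psi$ ranges over Turing functionals whose output on $n$, if any, is a
binary string of length $n$. We use the following result.

\begin{fact}[{\cite[Section~4.3]{CGM}}]\label{fact:CGM}
  For each $B$ there is a notion of forcing $\PP_B$, whose conditions have
  stems in $\w^{<\w}$, with the following properties. The union of the stems in
  a sufficiently generic filter is a function that is uniformly a.e.\
  dominating over $B$. For each $\pp\in\PP_B$ there are a $B$-c.e.\ set $S$ of
  stems of extensions of $\pp$, and a condition $\pp^*\le\pp$, such that the
  conditions with stem in $S$ are dense below $\pp^*$.
\end{fact}

\begin{lemma}\label{lem:poordom}
  If $B$ is poor, then there is a function $f$, uniformly a.e.\ dominating over
  $B$, such that $B\oplus f$ is poor.
\end{lemma}

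\begin{proof}
  Given $\pp$ and $\Psi$, take $S$ and $\pp^*$ from Fact~\ref{fact:CGM}. If
  $\Psi^{B\oplus g}(n)$ is a nonextendible string for some $g\in S$ and some
  $n$, extend $\pp$ to a condition with stem $g$. If there is an $n$ such that
  $\Psi^{B\oplus g}(n)$ diverges for all $g\in S$, then $\pp^*$ forces
  divergence at $n$. One of these cases must hold, since otherwise a search
  through $S$ would let $B$ compute an extendible string of each length. So a
  sufficiently generic $f$ is as required.
\end{proof}

For diagonally nonrecursive functions we use bushy trees, as in the separation
of $\DNRz$ from $\WWKLz$ in \cite{AKLS}. A set $E\subseteq\w^{<\w}$ is
\emph{$k$-big above $\s$} if there is a finite tree of extensions of $\s$,
with root $\s$, whose leaves lie in $E$ and whose other nodes each have at
least $k$ children. Otherwise it is \emph{$k$-small above $\s$}. The following
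facts are standard \cite{KhanMiller}.
\begin{enumerate}
\item A union of $r$ sets that are $k$-small above $\s$ is $rk$-small above
  $\s$.
\item If $E$ is $k$-small and $E'$ is $k$-big above $\s$, then $E$ is
  $k$-small above some $\tau\in E'$ that extends $\s$.
\item The set $E_B$ of strings $\tau$ such that
  $\tau(e)=\Phi_e^B(e){\downarrow}$ for some $e<|\tau|$ is $2$-small above the
  empty string.
\end{enumerate}

\begin{lemma}\label{lem:poorDNR}
  If $B$ is poor, then there is a function $g$, diagonally nonrecursive
  relative to $B$, such that $B\oplus g$ is poor.
\end{lemma}

\begin{proof}
  A condition is a pair $(\s,E)$, where $E\supseteq E_B$ is closed under
  extension and is $k$-small above $\s$ for some $k$. Conditions are extended
  by extending $\s$ and enlarging $E$. By (3) there is a condition, and by (2)
  stems can always be lengthened. So the union $g$ of the stems in a
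  sufficiently generic filter is total. It has no initial segment in $E$, for
  any condition $(\s,E)$ in the filter. In particular, it is diagonally
  nonrecursive relative to $B$.

  Fix $\Psi$ and a condition $(\s,E)$, with $E$ being $k$-small above $\s$. For
  a binary string $\rho$ of length $n$, let
  $E_\rho=\{\tau:\Psi^{B\oplus\tau}(n){\downarrow}=\rho\}$. If $E_\rho$ is
  $k$-big above $\s$ for some nonextendible $\rho$, then (2) gives an extension
  $(\tau,E)$ with $\tau\in E_\rho$. If there is an $n$ such that $E_\rho$ is
  $k$-small above $\s$ for every $\rho$ of length $n$, then by (1) we can add
  all of these sets to $E$. This forces divergence at $n$.

  Again one of these cases must hold. Otherwise, given $n$, the oracle $B$
  could search for a $\rho$ of length $n$ such that $E_\rho$ is $k$-big above
  $\s$, which is a $\Sigma^0_1(B)$ property. The search would always succeed
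  and return an extendible string.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
  Starting from $B_0=\emptyset$, apply Lemmas~\ref{lem:poordom}
  and~\ref{lem:poorDNR} in turn to obtain poor oracles
  $B_0\le_TB_1\le_T\cdots$. The Turing ideal that they generate satisfies
  $\DNRz$. It satisfies $\Greg$ by the relativization of the theorem of
  Dobrinen and Simpson quoted in the introduction \cite[Theorem~3.2]{DS}.

  In this model, $P$ is a closed set of positive measure with no members. So
  $\WWKLz$ fails. For the same reason $P$ is a subset of every analytic set,
  and so $\Apos$ holds.
\end{proof}

\end{document}
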